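\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\DeclareMathOperator{\ex}{ex}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Edge colorings avoiding a rainbow graph]{Maximum number of edge colorings avoiding rainbow copies of an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every graph $H$, the largest number of $r$-edge-colorings without a rainbow $H$ that an $n$-vertex graph can have is attained, up to a factor $e^{o(n^2)}$, by a blow-up of one of finitely many weighted graphs. This finite list can be computed from $H$ and does not depend on $r$. The same proof gives the growth rate of the number of such colorings of $K_n$, and it shows that the multicolor Tur\'an density of every graph is a computable rational number.

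If $H$ is color-critical, with $h$ edges and chromatic number $q+1$, we show that the Tur\'an graph $T_q(n)$ is the only extremal graph for large $n$ once $r>\max\{9,(h-1)/\binom q2\}^q$. For each $q$, this bound is asymptotically best possible for almost all such $H$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a graph with $h\geq2$ edges and let $r\geq h$. A copy of $H$ in an edge-colored graph is \emph{rainbow} if no two of its edges have the same color. Write $\rho_{r,H}(G)$ for the number of colorings $E(G)\to[r]$ with no rainbow $H$, and $\rho_{r,H}(n)$ for the maximum of $\rho_{r,H}(G)$ over all graphs $G$ on $n$ vertices. The rainbow Erd\H os--Rothschild problem~\cite{BHS,HLO} asks for this maximum and for the \emph{extremal} graphs that attain it.

Let $\chi(H)=q+1$, and let $T_q(n)$ be the $q$-partite Tur\'an graph, with $t_q(n)$ edges. Coloring $T_q(n)$ freely, or coloring $K_n$ with only $h-1$ colors, gives
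\begin{equation}\label{eq:trivial}
\rho_{r,H}(n)\geq\max\Big\{r^{t_q(n)},\,(h-1)^{\binom n2}\Big\}.
\end{equation}
Hoppen, Lefmann and Odermann~\cite{HLO} treated bipartite $H$, and proved that the first bound is exact for $H=K_k$ when $r$ and $n$ are large. Their requirement on $r$ was lowered to $r\geq(k^2/4)^{4k}$ in~\cite{HLN}. The optimal requirement for triangles is $r\geq4$, as shown by Balogh and Li~\cite{BL}, and the one for $K_4$ was found by H\`an, Hoppen, M\"uller and Schmidt.

\begin{theorem}[\cite{HHMS}]\label{thm:K4}
If $r\geq12$ and $n$ is large, then $T_3(n)$ is the only extremal graph for $H=K_4$.
\end{theorem}

For a general graph $H$, even the exponential growth rate of $\rho_{r,H}(n)$ has not been known. Our main result is an analogue of the Erd\H os--Stone theorem, which gives this rate for all $H$ and $r$ as the solution of a finite optimization problem. The constructions involved are the following.

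\begin{definition}[Types and rainbow maps]
A \emph{type} is a finite set $V$ with a symmetric weight function $w\colon V\times V\to\{0,1,\dots,h\}$. A map $\phi\colon V(H)\to V$, not necessarily injective, is \emph{rainbow} if for every integer $t\geq0$ at most $t$ edges $ab$ of $H$ satisfy $w(\phi(a),\phi(b))\leq t$. The type is \emph{$H$-free} if there is no rainbow map.
\end{definition}

A \emph{weighted type} also carries a probability vector $\pi$ on $V$ with positive entries. In its \emph{blow-up} on $n$ vertices, each $v\in V$ becomes a class of $(\pi_v+o(1))n$ vertices, and a pair with ends in the classes $u$ and $v$, possibly equal, has weight $w(u,v)$. Treat the pairs of weight $0$ as non-edges, allow the colors $1,\dots,t$ on pairs of weight $t<h$, and allow all $r$ colors on pairs of weight $h$. If the type is $H$-free, none of the resulting colorings contains a rainbow $H$.

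Types are also relevant to the multicolor Tur\'an number $\ex_r(n,H)$ of Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV}. This is the largest total number of edges of $r$ graphs on the same $n$ vertices such that no copy of $H$ can be formed with at most one edge from each graph. We treat three quantities $Q(n)$ together, each with a set $I$ of weights and an increasing function $f$ on $I$, where $f(0)=0$:
\[
\begin{array}{c|c|c|c|c}
 &Q(n)&I&f(t)\text{ for }0<t<h&f(h)\\\hline
\text{(A)}&\log\rho_{r,H}(n)&\{0,2,3,\dots,h\}&\log t&\log r\\
\text{(B)}&\log\rho_{r,H}(K_n)&\{1,2,\dots,h\}&\log t&\log r\\
\text{(C)}&\ex_r(n,H)&\{0,1,\dots,h\}&t&r
\end{array}
\]
In each setting we only consider types whose weights lie in $I$. The \emph{value} of a weighted type is $\sum_{u,v\in V}\pi_u\pi_vf(w(u,v))$.

\begin{theorem}\label{thm:main}
For every graph $H$ with $h\geq2$ edges there is an integer $M(H)$, computable from $H$, with the following property. In each of the settings {\rm(A)}, {\rm(B)}, {\rm(C)} and for every $r\geq h$, the limit of $Q(n)/\binom n2$ equals the maximum value of an $H$-free weighted type on at most $M(H)$ vertices.
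\end{theorem}

It is routine to approximate these limits by larger and larger types. The content of the theorem is that they are attained exactly, by types of bounded order. The bound $M(H)$ that we obtain is very large.

\begin{corollary}\label{cor:rational}
For every $H$, the range $r\geq h$ splits into finitely many intervals, on each of which a single type is optimal. In {\rm(A)} and {\rm(B)} the limit lies in the field $\mathbb Q(\log2,\dots,\log(h-1),\log r)$. In {\rm(C)} it is a rational number that can be computed from $H$ and $r$.
\end{corollary}

One cannot restrict attention to Tur\'an-like types, in which all loops have the same weight and all other weights equal $h$. For example, obtain $H$ from $K_{3,3}$ by deleting an edge $xy$ and adding one edge inside each side, at $x$ and at $y$. For $r\geq81$, every $H$-free Tur\'an-like type has value at most $\frac12\log r$ in~(A). However, deleting an independent set from $H$ leaves at least three edges. So the type with $w(1,2)=h$, $w(1,1)=0$ and $w(2,2)=2$ is $H$-free, and it reaches the larger value $\log^2r/(2\log r-\log2)$.

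Our second result is explicit and exact. A graph is \emph{color-critical} if the deletion of some edge lowers its chromatic number. For such an $H$ with $\chi(H)=q+1\geq3$, let $r_0(H)\geq h$ be the least integer such that, for each $r\geq r_0(H)$ and all large $n$, the only extremal graph is $T_q(n)$. Let $d(H)$ be the least number of edges whose deletion makes $H$ $(q-1)$-colorable.

\begin{theorem}\label{thm:critical}
Let $H$ be color-critical, with $h$ edges and $\chi(H)=q+1\geq3$. Put $\sigma=h-1$ if $q=2$, and $\sigma=\max\{9,(h-1)/\binom q2\}$ if $q\geq3$. Then
\[(d(H)-1)^q\leq r_0(H)\leq\sigma^q+1.\]
Moreover, for fixed $q$ and $v\to\infty$, almost all such graphs with vertex set $[v]$ satisfy $r_0(H)=(1+o(1))\big(h/\binom q2\big)^q$.
\end{theorem}

In particular, $r_0(H)$ is $(h-1)^2$ or $(h-1)^2+1$ for every color-critical graph of chromatic number three. The upper bound is not sharp for every $H$, and it does not recover the constant in Theorem~\ref{thm:K4}.

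Both theorems rest on the following stability result. Let $\Lambda$ be the supremum of the values of all $H$-free weighted types in the given setting. Rainbow injections into a weighted complete graph are defined as for types.

\begin{theorem}\label{thm:stab}
For every $H$ there is a computable $M(H)$ such that the following holds in each setting and for every $r\geq h$. The value $\Lambda$ is attained by an $H$-free weighted type on at most $M(H)$ vertices. If the functions $w_n\colon E(K_n)\to I$ admit only $o(n^{v(H)})$ rainbow injections $V(H)\to[n]$, then
\[\sum_e f(w_n(e))\leq(\Lambda+o(1))\binom n2.\]
If equality holds, then $w_n$ agrees on all but $o(n^2)$ pairs with a blow-up of an $H$-free weighted type of value $\Lambda$ on at most $M(H)$ vertices, in which all pairs of distinct vertices have nonzero weight.
\end{theorem}

The idea of the proof is as follows. In a very large optimal type we find two large sets that are joined almost everywhere with one weight $s$, and along a matching with larger weights. A single pair of larger weight already supplies the extra color that a rainbow copy could gain from weight $s+1$. We may therefore trade the matching for weight $s+1$ on \emph{all} pairs between two new classes. The main work is to find a place where this trade increases the value.

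\subsection*{The Erd\H os--Rothschild problem and related work}
The original question~\cite{Erd} forbids monochromatic cliques, and it was answered for two and three colors in~\cite{ABKS}. Pikhurko, Staden and Yilma~\cite{PSY} reduced its growth rate to a finite optimization problem; there Ramsey's theorem bounds the number of classes directly. Gupta, Pehova, Powierski and Staden~\cite{GPPS} extended this framework to other families of colored cliques.

The limit in~(B) exists by work of Falgas-Ravry, O'Connell and Uzzell~\cite{FOU}. Cao, Lu and Zhang~\cite{CLZ} showed that it also governs the colorings of sparse random graphs. They evaluated it when $r\leq(h-1)^{h/(h-2)}$ or some $H-e$ is bipartite, and found its leading term as $r\to\infty$. Setting~(C) has been studied mostly for color-critical graphs~\cite{KSSV,CKLLS,LMZ}. For every other non-bipartite graph, the two analogues of~\eqref{eq:trivial} both fail to be extremal for some $r$, see~\cite{CKLLS}.

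Types, and the definiteness of optimal ones, come from the theory of extremal multigraph problems of Brown, Erd\H os and Simonovits~\cite{BES} and Sidorenko~\cite{Sid}, which gives a finite solution for multiplicities at most two. R\"odl and Sidorenko~\cite{RS} showed that its jump property fails for multiplicities four and higher. Their examples add a sparse graph to a constant weight, which is the configuration that our trade removes. Claim~\ref{cl:bessel} is an argument familiar from spherical codes~\cite{BDKS}, Claim~\ref{cl:atoms} adapts the construction of good sets by Malliaris and Shelah~\cite{MS}, and the passage from stability to the exact result follows the scheme of~\cite{ABKS}.

\section{Notation and Tools}

Logarithms are natural unless a base is shown. A pair of weight $h$ is \emph{heavy}, and any other pair is \emph{light}; this applies to loops as well. In an $H$-free type all loops are light, and there are no $\chi(H)$ vertices joined by heavy pairs only.

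We use the following form of Ramsey's theorem, essentially due to Paris and Harrington~\cite{PH}.

\begin{lemma}\label{lem:PH}
For all $c,k\in\mathbb N$ and $g\colon\mathbb N\to\mathbb N$ there is $N$ such that every $c$-coloring of the pairs of $[N]$ has a monochromatic set $X$ with $|X|>k$ and $|X|\geq g(m)$, where $m$ is the $k$-th smallest element of $X$. One can compute $N$ from $c$, $k$ and an algorithm for $g$.
\end{lemma}

\begin{proof}
Otherwise K\H onig's lemma gives a coloring of the pairs of $\mathbb N$ with no such set. But a long initial segment of an infinite monochromatic set is one. The least $N$ is found by exhaustive search.
\end{proof}

\subsection{Templates and containers}
As in~\cite{BL,HHMS}, a \emph{template} assigns a list $L(e)\subseteq[r]$ to each $e\in E(K_n)$. A copy of $H$ is \emph{rainbow in $L$} if its edges can be given distinct colors from their lists. The next statement is the container theorem of~\cite{FOU}, a consequence of~\cite{ST}, applied with one additional color for non-edges.

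\begin{theorem}\label{thm:cont}
For fixed $H$ and $r$ there is a family of $e^{o(n^2)}$ templates, each with $o(n^{v(H)})$ rainbow copies of $H$, such that every $r$-coloring of a graph on $[n]$ with no rainbow $H$ takes its colors from the lists of one of them.\qed
\end{theorem}

For a template $L$, let $w_L(e)$ be the largest element of $I$ that is at most $|L(e)|$. In~(B) we only use this when all lists are nonempty. A rainbow injection for $w_L$ gives a rainbow copy in $L$, by coloring the edges greedily in order of increasing weight.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:stab}]
Blow-ups give $Q(n)\geq(\Lambda-o(1))\binom n2$. For the upper bound in~(C), regard the $r$ graphs as a template $L$ with no rainbow $H$. Then $|L(e)|\leq f(w_L(e))$, and Theorem~\ref{thm:stab} applies to $w_L$. In~(A) and~(B), let $G$ be the host graph. By Theorem~\ref{thm:cont}, some template $L$ with $o(n^{v(H)})$ rainbow copies has nonempty lists on $E(G)$ and satisfies
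\begin{equation}\label{eq:cont}
\log\rho_{r,H}(G)-o(n^2)\leq\sum_{e\in E(G)}\log|L(e)|\leq\sum_ef(w_L(e)).
\end{equation}
Here we may take $L(e)=\emptyset$ for $e\notin E(G)$. Again Theorem~\ref{thm:stab} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
There are finitely many types to compare. The set of real numbers $f(h)$ for which a given one is best is semialgebraic, and hence a finite union of intervals.

Now take an optimal weighted type with the fewest vertices, and let $F$ be the matrix with entries $f(w(u,v))$. Optimality gives $F\pi=\Lambda\mathbf 1$ and $\mathbf 1^{T}\pi=1$. If $(\pi+\xi,\Lambda+c)$ is another solution of this linear system, then $c=\pi^TF\xi=0$ and $F\xi=0$. Moving $\pi$ along $\xi$ would then remove a vertex without changing the value. So the solution is unique, and Cramer's rule gives $\Lambda$. In~(C) we can thus compute $\Lambda$ by solving these systems for all $H$-free types on at most $M(H)$ vertices and comparing the unique solutions with $\pi>0$.
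\end{proof}

\subsection{Limits of weighted graphs}
A \emph{kernel} is a symmetric measurable function $w\colon\Omega^2\to I$ on a standard probability space, possibly with atoms. Its \emph{value} is $\int f(w)$. It is \emph{$H$-free} if the rainbow maps form a null set in $\Omega^{V(H)}$. Weighted types, including those on countably infinite sets, are kernels. We need the compactness theorem for edge-colored graphs~\cite{LS,FOSU}.

\begin{theorem}\label{thm:limit}
Every sequence $w_n\colon E(K_n)\to I$ with $n\to\infty$ has a subsequence along which, after relabeling the vertices, each graph $w_n^{-1}(t)$ converges in cut norm to a graphon $U_t$, where $\sum_{t\in I}U_t=1$. The density of each fixed $I$-edge-labeled graph converges to the corresponding integral.\qed
\end{theorem}

\begin{lemma}\label{lem:limit}
Suppose that $w_n$ admits $o(n^{v(H)})$ rainbow injections and that the average of $f(w_n(e))$ tends to $c$. Then, for $(U_t)$ as above, $w(x,y)=\max\{t\colon U_t(x,y)>0\}$ is an $H$-free kernel of value at least $c$. If its value is $c$, then each $U_t$ is almost everywhere the indicator of $\{w=t\}$.
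\end{lemma}

\begin{proof}
If a labeling $(t_{ab})$ of $E(H)$ satisfies the rainbow condition, then $\int\prod_{ab}U_{t_{ab}}(x_a,x_b)=0$. The integrand is positive wherever $w$ realizes this labeling, so $w$ is $H$-free. The rest follows from $c=\sum_tf(t)\int U_t$, since $f$ is strictly increasing on $I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}

Let $\Lambda^*\geq\Lambda$ be the supremum of the values of $H$-free kernels. It is attained. Indeed, sample $n$ points from the $n$-th kernel of a maximizing sequence. Almost surely there is no rainbow injection, and for some such outcome the average of $f$ is at least its expectation. Now apply Lemma~\ref{lem:limit}. We will show that \emph{every} $H$-free kernel of value $\Lambda^*$ is a step function with a bounded number of steps.

\begin{claim}\label{cl:countable}
An $H$-free kernel of value $\Lambda^*$ is almost everywhere a step function given by a countable $H$-free weighted type $(V^*,w,\pi^*)$. There are distinct vectors $p_v\in\ell^2$, $v\in V^*$, with $\langle p_u,p_v\rangle=\Lambda^*-f(w(u,v))$ and $\sum_v\pi^*_vp_v=0$.
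\end{claim}

\begin{proof}
Let $J=\Lambda^*-f(w)$. If $g$ is bounded with mean zero and $|\eps|$ is small, then multiplying the measure by $1+\eps g$ keeps the kernel $H$-free and cannot increase its value. The terms of first and second order in $\eps$ show that $\int J(x,y)\,dy=0$ for almost all $x$ and that $J$ is positive semidefinite. Its compression to any finite partition has trace at most $\|J\|_\infty$, so $J$ has finite trace. By the spectral theorem, $J(x,y)=\langle p(x),p(y)\rangle$ almost everywhere, for some measurable $p\colon\Omega\to\ell^2$.

Let $V^*$ be the support of the distribution of $p$. By continuity, the inner product of any two points of $V^*$, equal or not, lies in the finite set $\Lambda^*-f(I)$. Thus only finitely many distances occur in $V^*$. Consequently $V^*$ is discrete and countable, and each of its points has positive measure. The inner products define the type. It is $H$-free because a rainbow map to $V^*$ would have positive measure. Finally, $|\sum_v\pi_v^*p_v|^2=\int J=0$.
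\end{proof}

We first remove the dependence on $r$. All light pairs have $f(w)\leq h$. If $f(h)\leq5h$, we call $V^*$ itself a \emph{block}. If $f(h)>5h$, then
\[|p_u-p_v|^2=2f(w(u,v))-f(w(u,u))-f(w(v,v))\]
is at most $2h$ for light pairs and greater than $8h$ for heavy pairs. By the triangle inequality, being joined by a light pair is then an equivalence relation, and its classes are the \emph{blocks}. There are fewer than $\chi(H)$ blocks, so it suffices to bound the size of one block $V$.

Divide $f$ by $5h$ and put
\[\Delta=\frac1{5h^2},\qquad B=\frac4{\Delta^2},\qquad F(u,v)=f(w(u,v)).\]
Now $0\leq F\leq1$ on $V\times V$, and distinct values of $f$ differ by at least $\Delta$. We identify vertices with point masses and extend $F$ bilinearly to signed measures. Let $\pi$ be $\pi^*$ conditioned on $V$, and let $\lambda=F(\pi,\pi)$. All pairs leaving $V$ are heavy, so Claim~\ref{cl:countable} shows that $F(v,\pi)$ is constant on $V$. After translating and rescaling the $p_v$ we obtain distinct vectors $x_v$ with
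\begin{equation}\label{eq:gram}
F(v,\pi)=\lambda,\qquad\langle x_u,x_v\rangle=\lambda-F(u,v),\qquad|x_v|\leq1\qquad(u,v\in V).
\end{equation}
In particular,
\begin{equation}\label{eq:strict}
F(u,u)+F(v,v)<2F(u,v)\qquad\text{for }u\neq v.
\end{equation}
For a probability measure $\mu$ on $V$ let $x_\mu=\sum_v\mu_vx_v$. The uniform measure on a finite set $X$ is denoted by $\overline X$. Label the vertices of $V$ by $1,2,\dots$ so that $\pi_1\geq\pi_2\geq\cdots$, and let $\tau_m=\sum_{v>m}\pi_v$.

Whenever we add vertices to $V$, they are joined to $V^*\setminus V$ by heavy pairs. If the enlarged type is $H$-free, then the optimality of $\pi^*$ gives
\begin{equation}\label{eq:opt}
F(\pi',\pi')\leq\lambda\quad\text{for every probability measure $\pi'$ on the enlarged block.}
\end{equation}

Call a finite set $X\subseteq V$ \emph{uniform} if $|X|>2B$ and all pairs of distinct vertices of $X$ have the same weight $t_X$.

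\begin{claim}\label{cl:bessel}
If $X$ is uniform and $y\in V$, then $w(v,y)$ takes the same value for all but at most $B$ vertices $v\in X$.
\end{claim}

\begin{proof}
Take a maximal family of disjoint pairs $v_iv_i'$ in $X$, $i\in[j]$, with $w(v_i,y)\neq w(v_i',y)$. By~\eqref{eq:gram}, the vectors $x_{v_i}-x_{v_i'}$ are orthogonal and have squared length at most $2$, and their inner products with $x_y$ are at least $\Delta$ in absolute value. Bessel's inequality gives $j\Delta^2/2\leq1$, that is, $2j\leq B$. By maximality, $w(\cdot,y)$ is constant on the rest of $X$.
\end{proof}

The \emph{center} of $X$ is a new vertex $z$ with $w(z,z)=t_X$, where $w(z,y)$ is the common value in Claim~\ref{cl:bessel}. Note that $w(z,v)=t_X$ for $v\in X$. We call $v\in X$ \emph{exceptional for $y$} if $w(v,y)\neq w(z,y)$. For every probability measure $\mu$ on $V$ we have
\begin{equation}\label{eq:close}
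|F(z,\mu)-F(\overline X,\mu)|\leq B/|X|.
\end{equation}

\begin{claim}\label{cl:center}
Let $m\geq1$, and let $z$ be the center of a uniform set $X$ with $|X|>2B\max\{m,v(H)\}$. Then $\lambda-2B\tau_m/|X|\leq F(z,\pi)\leq\lambda$.
\end{claim}

\begin{proof}
Consider a map from $V(H)$ to $V^*\cup\{z\}$. Move the vertices mapped to $z$, one at a time, to vertices of $X$ that are not exceptional for any current image in $V$. No edge changes its weight, so $V^*\cup\{z\}$ is $H$-free. The upper bound now follows from~\eqref{eq:opt} with $\pi'=\pi+\eps(z-\pi)$ and $\eps\to0$.

At least half of the vertices of $X$ are exceptional for none of $1,\dots,m$. By averaging, one of them, say $v$, is exceptional only for a set of $\pi$-measure at most $2B\tau_m/|X|$. The lower bound follows since $F(v,\pi)=\lambda$.
\end{proof}

The next claim carries out the trade described in the introduction.

\begin{claim}\label{cl:trade}
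For every $m\geq1$ and rational $\eps\in(0,1]$ there is $K=K(m,\eps)\geq100B$, computable from $m$, $\eps$ and $H$, with the following property. If $\tau_m>0$, the set $X$ is uniform with $|X|\geq K$, and $\mu$ is a probability measure on $V$ with $\eps\tau_m\mu\leq\pi$, then $|x_\mu-x_{\overline X}|>\Delta/4$.
\end{claim}

\begin{proof}
Choose $k>2B\max\{m,v(H)\}$ such that $\delta:=B/k\leq\eps\Delta^2/100$. By Ramsey's theorem, choose $K\geq k$ such that any set of at least $(K-1)/(B(h+1))$ vertices contains a uniform $k$-set. Suppose that $X$ and $\mu$ violate the claim, and let $z$ be the center of $X$.

\smallskip
\noindent\emph{A second uniform set.}
By~\eqref{eq:strict}, all but at most one $v\in X$ satisfy $F(v,v)<f(t_X)=F(z,v)$. Since $F(z,\pi)\leq F(v,\pi)$ and $\pi_v>0$, for each such $v$ there is $y(v)\in V$ with
\[w(v,y(v))>w(z,y(v)).\]
No vertex occurs as $y(v)$ more than $B$ times. By the choice of $K$ there is a $k$-set $X'\subseteq X$ such that $Y=\{y(v)\colon v\in X'\}$ is a uniform $k$-set and $w(z,y)$ takes the same value $s$ for all $y\in Y$. Thus $w(v,y(v))\geq s+1$ for $v\in X'$. As $s$ is also the weight of a pair of distinct vertices, \eqref{eq:strict} gives $s>0$, and so $s+1\in I$.

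Let $z'$ be the center of $Y$. Add both $z$ and $z'$ to $V$, and set
\[w(z,z')=s+1.\]

\smallskip
\noindent\emph{The enlarged type is $H$-free.}
At most $Bk$ pairs in $X'\times Y$ have weight other than $s$. Each $v\in X'$ with $w(z',v)\neq s$ accounts for at least $k/2$ of them, so there are at most $2B$ such $v$.

Suppose that $\phi$ is a rainbow map to $V^*\cup\{z,z'\}$. If no edge is mapped to $zz'$, we eliminate $z'$ and $z$ as in Claim~\ref{cl:center} and reach a contradiction. So let $ab\in E(H)$ satisfy $\phi(a)=z$ and $\phi(b)=z'$. Choose $v\in X'$ with $w(z',v)=s$ such that neither $v\in X$ nor $y(v)\in Y$ is exceptional for an image of $\phi$ in $V$. This excludes at most $2B+2B(v(H)-2)<k$ choices. Move $a$ to $v$ and $b$ to $y(v)$. Next move the other vertices mapped to $z'$ into $Y$, and finally move the other vertices mapped to $z$ into $X$. Each time, choose a vertex that is not exceptional for any current image in $V$.

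The edge $ab$ now has weight at least $s+1$. The other edges that were mapped to $zz'$ have weight $s$, and all remaining edges keep their weights. For $t\neq s$, the number of edges of weight at most $t$ has not increased. The edges that now have weight at most $s$ had weight at most $s+1$ under $\phi$, and $ab$ is not among them. Hence there are at most $s$ of them. We have obtained a rainbow map to $V^*$, a contradiction.

\smallskip
\noindent\emph{The value increases.}
By~\eqref{eq:gram}, \eqref{eq:close} and $F(z,z)\geq F(\overline X,\overline X)-\delta$,
\[F(z-\mu,z-\mu)\geq-|x_{\overline X}-x_\mu|^2-3\delta\geq-\Delta^2/10.\]
We have $F(z,z')\geq f(s)+\Delta=F(z,\overline Y)+\Delta$ and $F(z,\pi)\leq\lambda=F(\mu,\pi)$. Therefore
\[F(z-\mu,z'-\pi)\geq F(z,z')-F(\mu,z')\geq\Delta-\langle x_{\overline X}-x_\mu,x_{\overline Y}\rangle-2\delta\geq\Delta/2.\]
Also $F(z'-\pi,z'-\pi)\geq-1$, because $F(z',\pi)\leq\lambda\leq1$. Put $\alpha=\eps\tau_m/2$ and $\beta=\alpha\Delta/2$. Since $\alpha\mu\leq\pi/2$,
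\[\pi'=\pi+\alpha(z-\mu)+\beta(z'-\pi)\]
is a probability measure. Claim~\ref{cl:center} bounds the linear terms, and we get
\begin{align*}
F(\pi',\pi')-\lambda&\geq-4(\alpha+\beta)\delta\tau_m-\frac{\alpha^2\Delta^2}{10}+\alpha\beta\Delta-\beta^2\\
&\geq\alpha^2\Delta^2\Big(-\frac{12}{100}-\frac1{10}+\frac12-\frac14\Big)>0.
\end{align*}
This contradicts~\eqref{eq:opt}.
\end{proof}

We apply Claim~\ref{cl:trade} twice. The first application shows that no tail of $\pi$ is spread too thinly.

\begin{claim}\label{cl:atoms}
For every $m\geq1$ there is a rational $\gamma(m)\in(0,1]$, computable from $m$ and $H$, such that $\pi_{m+1}\geq\gamma(m)\tau_m$ whenever $|V|>m$.
\end{claim}

\begin{proof}
Let $\eps_0=1$, and define
\[K_j=K(m,\eps_j),\qquad\theta_j=\frac1{10K_j^2},\qquad\eps_{j+1}=\frac{\eps_j\theta_j}h,\qquad\gamma(m)=\eps_{B+1}.\]
We construct sets $S_0=V\setminus[m]\supseteq S_1\supseteq\cdots$ such that $\pi(S_j)\geq\eps_j\tau_m$ and the vectors $x_v$, $v\in S_j$, lie in a ball of squared radius at most $1-j/B$.

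Given $S_j$, let $\mu$ be $\pi$ conditioned on $S_j$. Suppose that for some $y\in V$ the function $w(\cdot,y)$ takes two different values, each on a set of $\mu$-measure at least $\theta_j/h$. By~\eqref{eq:gram}, the corresponding vectors lie in two parallel hyperplanes at distance at least $\Delta$. One of these is at distance at least $\Delta/2$ from the center of the ball. Let $S_{j+1}$ be the part of $S_j$ in that hyperplane. The squared radius drops by at least $\Delta^2/4=1/B$, as required.

The process stops at some $j\leq B$. Write $K=K_j$ and $\theta=\theta_j$. Every $y\in V$ now has a weight $t(y)$ with $\mu\{v\colon w(v,y)\neq t(y)\}\leq\theta$. Two independent samples $u,v$ from $\mu$ satisfy $t(u)=w(u,v)=t(v)$ with probability at least $1-2\theta$. Hence $\mu\{v\colon t(v)=t\}\geq1-2\theta$ for some $t$.

Assume that $\mu_v\leq\theta$ for all $v$, and take $K$ independent samples from $\mu$. With probability at least $1-3K^2\theta>0$ they are distinct, they all have $t(v)=t$, and they form a uniform set $X$ with $t_X=t$. Then
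\[F(\mu,\overline X)\leq f(t)+\theta,\quad F(\mu,\mu)\geq f(t)-3\theta,\quad F(\overline X,\overline X)\geq f(t)-1/K.\]
It follows that $|x_\mu-x_{\overline X}|^2\leq5\theta+1/K\leq\Delta^2/16$. Since $\eps_j\tau_m\mu\leq\pi$, this contradicts Claim~\ref{cl:trade}. So some $v>m$ has $\mu_v>\theta$, and $\pi_{m+1}\geq\pi_v\geq\theta_j\eps_j\tau_m\geq\gamma(m)\tau_m$.
\end{proof}

Let $N$ be given by Lemma~\ref{lem:PH} for $c=h+1$, $k=4B$ and $g(m)=K(m,\gamma(m))$. It is computable from $H$ and does not depend on $r$.

\begin{claim}
We have $|V|<N$.
\end{claim}

\begin{proof}
Otherwise there is a uniform set $X$ with $|X|\geq K(m,\gamma(m))>4B$, where $m$ is its $4B$-th smallest element. In particular $\tau_m>0$. Let $\mu$ be the uniform measure on the $4B$ smallest elements of $X$. Each of them has $\pi$-measure at least $\pi_{m+1}\geq\gamma(m)\tau_m$, so $\gamma(m)\tau_m\mu\leq\pi$. As $X$ is uniform,
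\[|x_\mu-x_{\overline X}|^2=\sum_{v\in X}\Big(\mu_v-\frac1{|X|}\Big)^2\big(f(t_X)-F(v,v)\big)\leq\frac1{4B}=\frac{\Delta^2}{16}.\]
This contradicts Claim~\ref{cl:trade}.
\end{proof}

Thus $|V^*|\leq M(H):=\chi(H)N$, and $\Lambda^*=\Lambda$. Distinct vertices of $V^*$ are joined with nonzero weight, because the vectors $p_v$ are distinct. The inequality in Theorem~\ref{thm:stab} follows from Lemma~\ref{lem:limit}.

Suppose that equality holds. Then every subsequence has a further subsequence whose limits $U_t$ are the indicators of the weights of such a finite step function. Testing the cut norm on products of two steps shows that the convergence also holds in $L^1$. Choose a random point in the interval representing each vertex of $K_n$, and assign the vertex to the step containing that point. With high probability the classes have sizes $(\pi_v^*+o(1))n$ and only $o(n^2)$ pairs have the wrong weight. This proves Theorem~\ref{thm:stab}.\qed

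\section{Proof of Theorem~\ref{thm:critical}}

We work in setting~(A), with $f$ unscaled. Fix an edge $ab$ and a proper coloring of $H-ab$ with classes $A_1,\dots,A_q$, where $a,b\in A_1$. A map from $V(H)$ to a type is rainbow whenever no edge has weight zero and
\begin{equation}\label{eq:harm}
\sum_{e\neq ab,\ e\text{ light}}\frac1{w(e)}<1,
\end{equation}
where $w(e)$ is the weight of the image of $e$. Indeed, for $1\leq t<h$, fewer than $t$ edges other than $ab$ then have weight at most $t$.

Let $\ell(0)=0$, $\ell(h)=q$, and $\ell(t)=\log_\sigma t$ for $2\leq t<h$. Since $h-1\leq\binom q2\sigma$ and $\binom q2\leq\min\{3^{q-2},2^q\}$, the choice of $\sigma$ gives
\begin{equation}\label{eq:light}
\ell(t)\leq\min\{q/2,\ q/3+1\}\qquad\text{for }t<h.
\end{equation}
In particular $(h-1)^2\leq\sigma^q$.

\begin{claim}\label{cl:log}
Every $H$-free weighted type satisfies $\sum_{u,v}\pi_u\pi_v\ell(w(u,v))\leq q-1$.
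\end{claim}

\begin{proof}
Take a counterexample. After replacing each vertex by many copies, we may assume that all loops have weight zero. Choose a probability vector $\pi$ that maximizes the sum and has minimal support, and discard the vertices outside the support. Distinct vertices are then joined with nonzero weight, since otherwise the sum would be linear under shifting mass between them.

Put $D(u,v)=q-\ell(w(u,v))$. By maximality, $\sum_y\pi_yD(u,y)<1$ for every $u$. So for any nonempty set $T$ and positive numbers $(c_u)_{u\in T}$ there is a vertex $y$ with
\begin{equation}\label{eq:extend}
\sum_{u\in T}c_uD(u,y)<\sum_{u\in T}c_u.
\end{equation}

Let $C$ be a largest clique of heavy pairs, and among these let $\pi(C)$ be maximal. Write $|C|=q-\nu$, where $\nu\geq0$. Call $T\supseteq C$ \emph{matched} if its light pairs of distinct vertices form a matching of size $|T|-|C|$. Suppose that $y\notin T$ sends at most one light pair to a matched set $T$. Then it sends exactly one, and this pair ends outside the matching, since otherwise there would be a heavy clique larger than $C$. Hence $T\cup\{y\}$ is matched.

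If $T$ is matched and $|T|\leq q$, apply~\eqref{eq:extend} with all $c_u=1$. Loops have $D=q$ and light pairs have $D\geq q/2$, so $y$ is as in the previous paragraph. Its light pair has weight greater than $\sigma^{q-|T|}$. In this way $T$ extends to a matched set of size $q+1$. Starting from $C$, we obtain light pairs $e_1,\dots,e_{\nu+1}$ with $w(e_i)>\sigma^{\nu+1-i}$. In particular $q\geq2\nu+1$.

Map $a$ and $A_1\setminus\{a\}$ to the two ends of $e_{\nu+1}$, and map $A_2,\dots,A_q$ to the other $q-1$ vertices by a random bijection. If $\nu=0$, this map is rainbow. If $\nu\geq1$, the expectation of the sum in~\eqref{eq:harm} is at most
\begin{equation}\label{eq:expect}
\frac{h-1}{\binom{q-1}2}\sum_{i=1}^\nu\frac1{w(e_i)}\leq\frac{q\sigma}{q-2}\sum_{i=1}^\nu\frac1{w(e_i)}.
\end{equation}

Suppose that $\nu\geq2$, so $q\geq5$. In the step that creates $e_\nu$, use instead $c_u=3/4$ on the ends of $e_1$. The right side of~\eqref{eq:extend} becomes $q-3/2$. By~\eqref{eq:light}, two light pairs at $y$, a loop included, would contribute at least $\frac32(\frac23q-1)=q-\frac32$. So again $y\notin T$ and $y$ sends one light pair to $T$, and now $w(e_\nu)>\sigma^{3/2}$. Then~\eqref{eq:expect} is at most
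\[\tfrac53\sigma\big(\sigma^{-3/2}+\sigma^{-2}+\sigma^{-3}+\cdots\big)\leq\tfrac53\big(\tfrac13+\tfrac18\big)<1,\]
a contradiction.

It remains to treat $\nu=1$. Call $y\notin C$ a \emph{partner} of $u\in C$ if all pairs from $y$ to $C\setminus\{u\}$ are heavy and $w(u,y)>\sigma$. By the choice of $C$, the pair $uy$ is then light and $\pi_y\leq\pi_u$. The function $y\mapsto\sum_{u\in C}D(u,y)-(q-1)$ has negative $\pi$-average. It equals $1$ on $C$, it equals $1-\ell(w(u,y))$ on a partner of $u$, and it is nonnegative elsewhere. Hence some $u\in C$ satisfies
\[\sum_{y\text{ partner of }u}\pi_y\big(\ell(w(u,y))-1\big)>\pi_u.\]
So $u$ has a partner $y$ with $w(u,y)>\sigma^2$, or it has two partners $y,y'$. In the first case extend $C\cup\{y\}$, with $e_1=uy$. Then~\eqref{eq:expect} is at most $3/\sigma<1$, a contradiction.

In the second case choose $i<j$ such that at most $(h-1)/\binom q2\leq\sigma$ edges join $A_i$ and $A_j$. If $i>1$, extend $C\cup\{y\}$ and use a bijection that sends $A_i$ and $A_j$ to $u$ and $y$. If $i=1$, map $a$, $A_1\setminus\{a\}$ and $A_j$ to $y$, $y'$ and $u$, and map the other classes bijectively to $C\setminus\{u\}$. Either way~\eqref{eq:harm} holds, a contradiction.
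\end{proof}

From now on let $r>\sigma^q$, and put $\Psi(G)=\rho_{r,H}(G)/r^{t_q(v(G))}$.

\begin{claim}\label{cl:near}
Every $n$-vertex graph $G$ with $\Psi(G)\geq1$ differs from a copy of $T_q(n)$ in $o(n^2)$ pairs.
\end{claim}

\begin{proof}
We have $qf(t)/\log r\leq\ell(t)$, with strict inequality for $2\leq t<h$. By Claim~\ref{cl:log} and~\eqref{eq:trivial}, $\Lambda=(1-1/q)\log r$, and optimal types use only the weights $0$ and $h$. So the type in the equality case of Theorem~\ref{thm:stab} is a heavy clique on $q$ vertices, with uniform $\pi$ and loops of weight zero.

Apply that theorem to the template $L$ in~\eqref{eq:cont}. We obtain $q$ classes of size $(1+o(1))n/q$ such that all but $o(n^2)$ pairs between classes are edges of $G$ with lists of size at least $h$. If $G$ had $\Omega(n^2)$ edges inside the classes, there would be $\Omega(n^{v(H)})$ copies of $H$ with $ab$ on such an edge and all other edges on lists of size at least $h$. All of these are rainbow in $L$, a contradiction.
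\end{proof}

\begin{claim}\label{cl:delete}
There is $n_1$ such that the following holds. If $G$ has $n\geq n_1$ vertices, is not $q$-partite and satisfies $\Psi(G)\geq1$, then $\Psi(G-U)\geq2\Psi(G)$ for some set $U$ of one or two vertices.
\end{claim}

\begin{proof}
Choose constants $1/n_1\ll\zeta\ll\xi\ll1/r,1/v(H)$, and suppose that there is no such $U$. Let $\psi$ be a uniformly random coloring of $G$ with no rainbow $H$. For $|U|\in\{1,2\}$, the probability that $\psi$ colors the edges meeting $U$ in a prescribed way is at most
\begin{equation}\label{eq:prob}
\rho_{r,H}(G-U)/\rho_{r,H}(G)\leq r^{-|U|(1-1/q)n+O(1)}.
\end{equation}
In particular, $G$ has minimum degree at least $(1-1/q)n-O(1)$. Let $V_1,\dots,V_q$ be the classes of the Tur\'an graph in Claim~\ref{cl:near}. Let $L_i(u)$ be the set of colors that appear on at least $\xi n$ edges from $u$ to $V_i$. With high probability the following hold.
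\begin{itemize}
\item[(i)] If $i\neq j$ and $X\subseteq V_i$, $Y\subseteq V_j$ have size at least $\zeta n$, then each color appears on at least $|X||Y|/(2r)$ edges between $X$ and $Y$.
\item[(ii)] Every vertex $u$ satisfies $\prod_i\max\{1,|L_i(u)|\}\geq r^{q-1}$.
\end{itemize}
Indeed, by Chernoff's inequality, (i) fails for only an $e^{-\Omega(n^2)}$ fraction of all $r^{t_q(n)+o(n^2)}$ colorings of $G$. The number of colorings of the edges at $u$ that violate~(ii) is at most $e^{O(\xi\log(1/\xi))n}(r^{q-1}-1)^{\lceil n/q\rceil}$, so~(ii) follows from~\eqref{eq:prob}.

Property~(i) gives the usual greedy embedding. Prescribe a color for each edge of a subgraph of $H-a$, and for each of its vertices in $A_i$ prescribe a set of at least $\xi n/2$ candidates in $V_i$. Then there is a copy that respects these prescriptions. At each step, all but $v(H)\zeta n$ candidates see at least a $1/(2r)$ fraction of the candidate set of every later neighbor in the required color.

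Fix a coloring with no rainbow $H$ that satisfies (i) and~(ii), and a vertex $u$. As $(h-1)^2<r$, at most one $L_i(u)$ has fewer than $h$ elements. Say $|L_i(u)|\geq h$ for $i\geq2$. If $L_1(u)\neq\emptyset$, give the edges of $H$ distinct colors so that those from $a$ to $A_i$ have colors in $L_i(u)$. Mapping $a$ to $u$ and embedding the rest greedily gives a rainbow $H$. Hence every $u$ has an index $i(u)$ with $L_{i(u)}(u)=\emptyset$. So $u$ has at most $r\xi n$ neighbors in $V_{i(u)}$ and, by the minimum degree, at most $2r\xi n$ non-neighbors outside $V_{i(u)}$.

Since $G$ is not $q$-partite, it has an edge $uu'$ with $i(u)=i(u')$, and we may assume that this index is $1$. Then $u$ and $u'$ have at least $n/(2q)$ common neighbors in each of $V_2,\dots,V_q$, and together they meet at most $2(1-1/q)n+3r\xi n$ edges. These are properties of $G$ alone. By Chernoff's inequality and~\eqref{eq:prob} for $U=\{u,u'\}$, the random coloring $\psi$ also has the following property with high probability. For each $i\geq2$, every ordered pair of colors equals $(\psi(uy),\psi(u'y))$ for at least $\xi n$ vertices $y\in V_i$.

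Take such a $\psi$ that satisfies~(i). Give the edges of $H$ distinct colors, with $ab$ receiving $\psi(uu')$. Mapping $a,b$ to $u,u'$ and embedding the rest greedily gives a rainbow $H$, a contradiction.
\end{proof}

Let $n$ be large, and let $G$ be an $n$-vertex graph with $\Psi(G)\geq1$. Suppose that $G$ is not $q$-partite. No graph with $\Psi\geq2$ is $q$-partite, so Claim~\ref{cl:delete} can be iterated. It yields a graph on fewer than $n_1$ vertices with $\Psi\geq2^{(n-n_1)/2}>r^{n_1^2}$, which is impossible. Hence $G$ is $q$-partite, and $\Psi(G)\geq1$ forces $G=T_q(n)$. This proves $r_0(H)\leq\sigma^q+1$.

For the lower bound, let $h\leq r<(d(H)-1)^q$. The heavy clique on $q-1$ vertices with all loops of weight $d(H)-1$ is $H$-free. With uniform $\pi$ its value is
\[\frac{q-2}{q-1}\log r+\frac{\log(d(H)-1)}{q-1}>\Big(1-\frac1q\Big)\log r,\]
so $T_q(n)$ is not extremal for large $n$.

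Finally, consider the color-critical graphs on $[v]$ with chromatic number $q+1$. There are at least $2^{t_q(v)-\binom{q+1}2}$ of them: add an edge to $T_q(v)$, keep one $K_{q+1}$, and delete other edges at will. Each of them consists of one edge and a subgraph of a complete $q$-partite graph $P$, and there are only $2^{O(v)}$ choices for that edge and for $P$. So for almost all $H$ the classes of $P$ have size $(1+o(1))v/q$. By Chernoff's inequality and a union bound, almost all $H$ also satisfy $e(H[S])=\frac12e(P[S])+o(v^2)$ for every $S\subseteq[v]$.

In a partition of $[v]$ into $q-1$ parts, every $K_q$ in $P$ has an edge inside a part. By averaging, at least $(1-o(1))(v/q)^2$ edges of $P$ lie inside the parts. Therefore almost all $H$ satisfy
\[d(H)\geq\big(\tfrac12-o(1)\big)(v/q)^2\qquad\text{and}\qquad h=\big(\tfrac12+o(1)\big)\binom q2(v/q)^2.\]
For these graphs the two bounds on $r_0(H)$ give $r_0(H)=(1+o(1))\big(h/\binom q2\big)^q$.\qed

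\end{document}
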